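\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\lk{\mathrm{lk}}

\title{The flag upper bound theorem for edges\\ in dimension at most 11 and for complexes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the balanced join of $m$ circles is the unique maximizer of the number of edges among flag $(2m-1)$-manifolds on $n$ vertices, provided that $m\leq 6$ or $n\leq 10m$. In particular, the edge case of a conjecture of Lutz and Nevo holds for all flag $9$- and $11$-manifolds. In the same range the bound holds for all flag Eulerian complexes, and we find all maximizers in this class. As a consequence, Zheng's upper bound conjecture for flag Eulerian complexes holds for all face numbers in dimension five.
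\end{abstract}

\section{Introduction}
How many $i$-dimensional faces can a triangulated sphere have, given its dimension and its number of vertices? By the theorems of McMullen \cite{M} and Stanley \cite{St}, the maximum is attained by the boundary of the cyclic polytope. Earlier, Klee \cite{K2} had obtained the same bounds for Eulerian complexes with sufficiently many vertices.

For \emph{flag} complexes, that is, clique complexes of graphs, much smaller bounds are expected. For $n\geq 4m$, let $J_m(n)$ be the join of $m$ circles with $n$ vertices in total, each of length $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. The conjectures of Nevo and Petersen \cite[Conjecture 6.3]{NP} and of Lutz and Nevo \cite[Conjecture 6.3]{LN} predict the following.

\begin{conjecture}\label{conj:LN}
Let $m\geq 2$ and let $\Delta$ be a flag $(2m-1)$-sphere on $n$ vertices. Then $f_i(\Delta)\leq f_i(J_m(n))$ for $1\leq i\leq 2m-1$, and equality for one such $i$ forces $\Delta=J_m(n)$.
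\end{conjecture}

In analogy with Klee's theorem, Zheng \cite[Conjecture 6.1]{Z1} proposed that the inequalities hold in much greater generality.

\begin{conjecture}\label{conj:Z}
Let $m\geq 2$ and let $\Delta$ be a flag $(2m-1)$-dimensional Eulerian complex on $n$ vertices. Then $f_i(\Delta)\leq f_i(J_m(n))$ for $1\leq i\leq 2m-1$.
\end{conjecture}

The inequalities for flag $3$-spheres are due to Gal \cite{G}. In \cite{Z1}, Zheng proved both conjectures for $m=2$, and showed that $J_3(n)$ is the unique maximizer of $f_1$ among flag $5$-manifolds. In \cite{Z2} she extended the latter result to all face numbers, and obtained the inequalities for flag $5$-dimensional Eulerian normal pseudomanifolds. When $n$ is sufficiently large in terms of $m$, Adamaszek \cite{A} proved that flag Eulerian complexes satisfy $f_1\leq\frac{m-1}{2m}n^2+n$, and Adamaszek and Hladk\'y \cite{AH} proved Conjecture \ref{conj:LN} for flag homology manifolds. At the other end of the range, flag spheres with at most $4m+3$ vertices are treated in \cite{NP}. See \cite{LaN} for related bounds and \cite{Z3} for a survey.

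Let $GJ_m(n)$ be the set of joins $\Gamma_1*\cdots*\Gamma_m$ on $n$ vertices in which each $\Gamma_i$ has $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ vertices and is a disjoint union of circles of length at least four. These complexes are flag and Eulerian, and they have the $f$-vector of $J_m(n)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m\geq 2$ and let $\Delta$ be a flag $(2m-1)$-dimensional Eulerian complex on $n$ vertices. Assume that $m\leq 6$ or $n\leq 10m$. Then $f_1(\Delta)\leq f_1(J_m(n))$, with equality if and only if $\Delta\in GJ_m(n)$.
\end{theorem}

Odd-dimensional homology manifolds are Eulerian. Each factor $\Gamma_i$ of a complex in $GJ_m(n)$ is the link of a nonempty face, so $J_m(n)$ is the only homology manifold in $GJ_m(n)$. Hence we obtain:

\begin{corollary}
If $m\geq2$, and $m\leq 6$ or $n\leq 10m$, then $J_m(n)$ is the unique maximizer of the number of edges among flag homology $(2m-1)$-manifolds on $n$ vertices.
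\end{corollary}

We also deduce Conjecture \ref{conj:Z} for $m=3$, together with the cases of equality (Theorem \ref{thm:five}). We do not settle either conjecture in general.

Our starting point is Zheng's idea \cite{Z1,Z2} of summing vertex degrees over the facets. Her argument needs the sharp upper bound theorem for the even-dimensional vertex links. We replace it by a local inequality at each vertex, which uses only the links of dimension one and two. It then suffices to bound, up to a constant factor, the proportion of facets that contain a given vertex. For $n\leq 10m$ a trivial bound is enough. For $m\leq 6$ we combine clique counting with the Dehn--Sommerville relations, two tools that were also used together in \cite{A,AH}.

Section 2 collects the background. Section 3 contains the local inequality and a criterion for the edge bound. In Section 4 we treat the case $n\leq 10m$, and in Section 5 the case $m\leq 6$. Section 6 deals with the remaining face numbers in dimension five, and Section 7 with what is left open.

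\section{Preliminaries}
Let $\Delta$ be a simplicial complex of dimension $d-1$ on the vertex set $V(\Delta)$. We write $f_i(\Delta)$ for the number of its $i$-dimensional faces. It is often more convenient to use $a_k=a_k(\Delta):=f_{k-1}(\Delta)$, the number of faces with $k$ vertices. The \emph{link} of a face $\tau$ is $\lk\tau=\{\sigma\setminus\tau:\tau\subseteq\sigma\in\Delta\}$. If $\Delta$ is flag, then $\lk\tau$ is the subcomplex induced on the common neighbors of the vertices of $\tau$, and so it is flag.

The complex $\Delta$ is \emph{Eulerian} if it is pure and the link of every face, including the empty one, has the Euler characteristic of the sphere of the same dimension. Links in an Eulerian complex are Eulerian. In particular, for a facet $\sigma$ and $w\in\sigma$ there is exactly one vertex $w'\notin\sigma$ such that $(\sigma\setminus\{w\})\cup\{w'\}$ is a facet. We call $w'$ the \emph{partner} of $w$ with respect to $\sigma$.

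If $\Delta$ is also flag, then $w$ is the only vertex of $\sigma$ not adjacent to $w'$. Thus the $d$ partners are distinct, $\Delta$ has at least $2d$ vertices, and every vertex has a non-neighbor. A flag $1$-dimensional Eulerian complex is a disjoint union of circles of length at least four. A $2$-dimensional Eulerian complex on $c$ vertices has $2c-4$ facets.

\begin{lemma}\label{lem:DS}
Let $\Delta$ be a $(d-1)$-dimensional Eulerian complex with $F$ facets, and let $f(t)=\sum_k a_kt^k$.
\begin{enumerate}[(a)]
\item If $d=2m$, then $f(t)=P(t+t^2)$ for a polynomial $P$ of degree $m$, and $F$ is the coefficient of $t^m$ in $f(t)(1+2t)(1+t)^{-m-1}$.
\item If $d=2j+1$, then $f(t)=(1+2t)P(t+t^2)$ for a polynomial $P$ of degree $j$, and $F/2$ is the coefficient of $t^j$ in $f(t)(1+t)^{-j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Dehn--Sommerville relations \cite{K1} say that $f(-1-t)=(-1)^df(t)$. This gives $P$, whose leading coefficient is $F$ in (a) and $F/2$ in (b). The coefficient of $s^k$ in $P(s)$ is the residue of $P(s)s^{-k-1}ds$ at $0$. Now substitute $s=t+t^2$.
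\end{proof}

For a flag complex on $N$ vertices and $k\geq1$ with $a_k>0$, put
\[r_k=\frac{(k+1)a_{k+1}}{a_k},\qquad \lambda_k=\frac{N-r_k}{k}.\]
Thus $r_k$ is the average number of vertices in the link of a face with $k$ vertices. The next lemma is the Moon--Moser inequality \cite{MM,KN}. We recall its proof.

\begin{lemma}\label{lem:MM}
In a flag complex on $N$ vertices, for every $k\geq 2$ with $a_k>0$,
\begin{equation}\label{eq:squares}
\sum_{|\tau|=k-1}f_0(\lk\tau)^2\leq a_k\big(N+(k-1)r_k\big).
\end{equation}
Consequently $(k-1)r_k\geq kr_{k-1}-N$, that is, $\lambda_k\leq\lambda_{k-1}$.
\end{lemma}
\begin{proof}
The left-hand side equals $\sum_{|\sigma|=k}\sum_{w\in\sigma}f_0(\lk(\sigma\setminus\{w\}))$. A vertex of $\lk\sigma$ is counted $k$ times in the inner sum, and by flagness any other vertex is counted at most once. This proves \eqref{eq:squares}. By the Cauchy--Schwarz inequality, the left-hand side is at least $(ka_k)^2/a_{k-1}=ka_kr_{k-1}$.
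\end{proof}

\section{A local inequality and a criterion for the edge bound}
Let $\Delta$ be a flag $(d-1)$-dimensional Eulerian complex with $n$ vertices and $F$ facets. For a vertex $v$, let $F_v$ be the number of facets containing $v$, and let $U_v$ be the set of vertices other than $v$ that are not adjacent to $v$. Define
\[\ell_v=|U_v|+3=n+2-f_0(\lk v),\qquad \pi_v=\frac{F_v}{2F},\qquad \eta_v=\ell_v\pi_v-1.\]
In a join of circles, $\ell_v$ is the length of the circle through $v$, and $\eta_v=0$.

For a vertex $u$ and a facet $\sigma$, let $A(u,\sigma)=\sigma\cap(U_u\cup\{u\})$. We call $|A(u,\sigma)|$ the \emph{type} of the pair $(u,\sigma)$. By flagness the type is at least $1$. It equals $1$ exactly when $u$ is a vertex of $\sigma$ or a partner of one. Let $\beta_j(v)$ be the number of facets $\sigma$ such that $(v,\sigma)$ has type $j$, let $\beta_{\geq j}(v)=\sum_{i\geq j}\beta_i(v)$, and put
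\[s_v=\frac1{2F}\sum_{j\geq3}(j-2)\beta_j(v)\geq 0.\]

\begin{lemma}\label{lem:local}
For every vertex $v$ of a flag Eulerian complex,
\begin{enumerate}[(a)]
\item $\pi_v\leq 1/4$;
\item $1+s_v=3\pi_v+\sum_{w\in U_v}\pi_w$, and hence $\sum_v s_v=\sum_v\eta_v$;
\item $\eta_v\geq-\beta_{\geq4}(v)/F$, and hence $s_v+\eta_v\geq\big(\beta_3(v)+\beta_{\geq5}(v)\big)/(2F)\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $v$ by its partner is a bijection from the facets containing $v$ to the facets $\sigma\not\ni v$ for which $(v,\sigma)$ has type $1$. So $\beta_1(v)=2F_v$, which gives (a). Moreover, $\sum_j\beta_j(v)=F$ and $\sum_j j\beta_j(v)=F_v+\sum_{w\in U_v}F_w$. These three equations give the first identity in (b). Summing it over $v$ gives the second.

For (c), let $\alpha_j(v)$ be the number of pairs $(u,\sigma)$ of type $j$ with $v\in A(u,\sigma)$. If $v\in\sigma$, then there are $\ell_v-2$ vertices $u$ with $v\in A(u,\sigma)$. Exactly two of them, $v$ and its partner, give type $1$. Therefore
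\begin{equation}\label{eq:alphabeta}
\sum_{j\geq2}\big(\alpha_j(v)-2\beta_j(v)\big)=(\ell_v-4)F_v-2(F-2F_v)=\ell_vF_v-2F.
\end{equation}

Let $j\geq 2$. A pair $(u,\sigma)$ of type $j$ determines the face $\tau=\sigma\setminus A(u,\sigma)$ and the pair $(u,A(u,\sigma))$, which has type $j$ in the $(j-1)$-dimensional complex $\lk\tau$. This correspondence is bijective. Hence $\alpha_j(v)$ and $\beta_j(v)$ are the sums of the same quantities computed in the links $\lk\tau$ with $|\tau|=d-j$ and $v\in\lk\tau$.

In a $1$-dimensional link on $c$ vertices, the right-hand side of \eqref{eq:alphabeta} is $2c-2c=0$. Thus $\alpha_2(v)=2\beta_2(v)$ in every flag Eulerian complex. Now let $\Gamma$ be a $2$-dimensional link on $c$ vertices in which $v$ has degree $g$, so that $4\leq g\leq c-2$. Applying \eqref{eq:alphabeta} to $\Gamma$ gives
\begin{equation}\label{eq:dimtwo}
\alpha_3^\Gamma(v)-2\beta_3^\Gamma(v)=(c+2-g)g-2(2c-4)=(g-4)(c-2-g)\geq0.
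\end{equation}
So $\alpha_3(v)\geq2\beta_3(v)$ in $\Delta$, and \eqref{eq:alphabeta} yields $2F\eta_v\geq-2\beta_{\geq4}(v)$.
\end{proof}

The consequence $\sum_v\eta_v\geq0$ of part (b) is the averaged form of Zheng's bound on the degree sum of a facet \cite[Section 3]{Z2}. Part (c) is the new ingredient. The next lemma is a variant of the arguments used for the cases of equality in \cite{Z1,Z2}.

\begin{lemma}\label{lem:join}
Let $d=2m\geq4$, and assume that $s_v=0$ for all $v$. If $f_i(\Delta)=f_i(J_m(n))$ for $i=1$ or $i=2m-1$, then $\Delta\in GJ_m(n)$.
\end{lemma}
\begin{proof}
All pairs in $\Delta$, and hence in its links, have type at most $2$. Let $\Gamma$ be a $2$-dimensional link. By \eqref{eq:dimtwo}, a vertex $w$ of degree greater than $4$ in $\Gamma$ has only one non-neighbor in $\Gamma$. A neighbor of $w$ can then be adjacent only to $w$, to this non-neighbor, and to two vertices of the link of $w$. So no edge of $\Gamma$ joins two vertices of degree greater than $4$.

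Fix a facet $\sigma$, and call an edge $e\subseteq\sigma$ \emph{long} if $\lk(\sigma\setminus e)$ has more than four vertices. By the previous paragraph, long edges are pairwise disjoint. Thus $\sigma$ has a partition into edges $e_1,\dots,e_m$ that includes all long edges. If $(u,\sigma)$ has type $2$, then $A(u,\sigma)$ is long. Hence every set $A(u,\sigma)$ lies in exactly one $e_i$. This means that the vertex sets of the induced subcomplexes $\Gamma_i=\lk(\sigma\setminus e_i)$ partition $V(\Delta)$, and so $\Delta\subseteq\Gamma_1*\cdots*\Gamma_m$.

With $n_i=f_0(\Gamma_i)$, this join has $n+\sum_{i<j}n_in_j$ edges and $\prod_i n_i$ facets. Both numbers are maximized only when the $n_i$ differ by at most one. Therefore the join lies in $GJ_m(n)$, and $\Delta$ contains all of its edges or all of its facets. In either case $\Delta$ equals the join.
\end{proof}

\begin{proposition}\label{prop:criterion}
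Let $d=2m\geq4$, and let $q$ be an integer with $mq\leq n\leq m(q+1)$. For a convex function $\Phi$ on $[0,\infty)$, put
\[T_v=q(q+1)\pi_v+\ell_v-2q-1+\ell_v\Big(\Phi\Big(\frac{1+s_v}{\ell_v}\Big)-\Phi(\pi_v)\Big).\]
Assume that $T_v\geq0$ whenever $\eta_v\leq0$, and $T_v>0$ whenever $\eta_v>0$. Then $f_1(\Delta)\leq f_1(J_m(n))$, with equality only if $\Delta\in GJ_m(n)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:local}(b) and Jensen's inequality,
\[\ell_v\Phi\Big(\frac{1+s_v}{\ell_v}\Big)\leq3\Phi(\pi_v)+\sum_{w\in U_v}\Phi(\pi_w).\]
The right-hand sides add up to $\sum_v\ell_v\Phi(\pi_v)$. Since $\sum_v\pi_v=m$, we get
\[\sum_vT_v\leq\sum_v\ell_v-\big((2q+1)n-mq(q+1)\big).\]
Now $\sum_v\ell_v=n(n+2)-2f_1(\Delta)$. For $J_m(n)$ this is the sum of the squares of the circle lengths, which equals $(2q+1)n-mq(q+1)$. Hence
\[0\leq\sum_vT_v\leq2\big(f_1(J_m(n))-f_1(\Delta)\big).\]
If $f_1(\Delta)=f_1(J_m(n))$, then $\eta_v\leq0$ for all $v$. By Lemma \ref{lem:local}(b) all $s_v$ vanish, and Lemma \ref{lem:join} applies.
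\end{proof}

We will use the identity
\begin{equation}\label{eq:split}
q(q+1)\pi_v+\ell_v-2q-1=\pi_v(\ell_v-q)(\ell_v-q-1)+\eta_v(2q+1-\ell_v).
\end{equation}
The first term on the right is nonnegative because $\ell_v$ is an integer.

\section{Counting edges of complexes with few vertices}
For vertices with few non-neighbors, the inequality $s_v+\eta_v\geq0$ can be improved.

\begin{lemma}\label{lem:flip}
If $\eta_v\leq0$, then $4(s_v+\eta_v)\geq(11-\ell_v)|\eta_v|$.
\end{lemma}
\begin{proof}
Write $h=|U_v|=\ell_v-3$ and $\beta_j=\beta_j(v)$. We first show that
\begin{equation}\label{eq:LYM}
(h-j+1)\beta_{j-1}\geq j\beta_j\qquad\text{if } 4\leq j\leq h\leq2j-1.
\end{equation}
Form a bipartite graph on the facets counted by $\beta_j$ and those counted by $\beta_{j-1}$, joining two facets if they share a ridge. Let $\sigma$ be counted by $\beta_j$. Its degree is the number of vertices of $A(v,\sigma)$ whose partner is not in $U_v$. So $\deg\sigma\geq j-(h-j)\geq1$.

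Let $\sigma'$ be a neighbor of $\sigma$ and put $A=A(v,\sigma')$, so that $A\subset A(v,\sigma)$. Each neighbor of $\sigma'$ contains a vertex of $U_v\setminus A$ adjacent to all of $A$, and these vertices are distinct. In particular $\deg\sigma'\leq h-j+1$. The partners of the vertices of $A$ with respect to $\sigma$ lie outside $A$ and are not adjacent to all of $A$. So at most $h-j+1-\deg\sigma'$ of them lie in $U_v$. The partner of the remaining vertex of $A(v,\sigma)$ is not in $U_v$. Hence
\[\deg\sigma\geq\deg\sigma'+2j-1-h\geq\frac{j}{h-j+1}\deg\sigma'.\]
Summing $1/\deg\sigma$ over all edges of the graph gives $\beta_j$, while summing $1/\deg\sigma'$ gives at most $\beta_{j-1}$. This proves \eqref{eq:LYM}.

By Lemma \ref{lem:local}(c), it remains to check that $2(\beta_3+\beta_{\geq5})\geq(8-h)\beta_{\geq4}$. This is clear if $h\geq8$, and also if $h\leq3$, when $\beta_{\geq4}=0$. In the other cases it follows from \eqref{eq:LYM}: we have $\beta_3\geq4\beta_4$ if $h=4$; $\beta_3\geq2\beta_4$ and $\beta_4\geq5\beta_5$ if $h=5$; and $\beta_3\geq\beta_4$ if $h=6$ or $7$.
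\end{proof}

We now apply Proposition \ref{prop:criterion} with a linear function.

\begin{lemma}\label{lem:linear}
Let $d=2m\geq4$ and $mq\leq n\leq m(q+1)$. Put $W=3$ if $q=4$, and $W=\max\{4,q-5\}$ if $q\geq5$. Assume that every vertex with $W\ell_v\geq q(q+1)$ satisfies
\begin{equation}\label{eq:linear}
\big(W\ell_v-q(q+1)\big)(W\pi_v-1)<(q-W)(q+1-W).
\end{equation}
Then $f_1(\Delta)\leq f_1(J_m(n))$, with equality only if $\Delta\in GJ_m(n)$.
\end{lemma}
\begin{proof}
Take $\Phi(\pi)=W\pi$, so that the last term of $T_v$ is $W(s_v-\eta_v)$. If $\eta_v\leq0$, then by \eqref{eq:split},
\[T_v\geq W(s_v+\eta_v)-(2q+1-2W-\ell_v)|\eta_v|.\]
For $q=4$ this is nonnegative since $\ell_v\geq4$. For $q\geq5$ we have $W\geq4$ and $2q+1-2W\leq11$, so it is nonnegative by Lemma \ref{lem:flip}.

If $\eta_v>0$, then $T_v\geq T'(\pi_v)$, where
\[T'(\pi)=q(q+1)\pi+\ell_v-2q-1-W(\ell_v\pi-1).\]
If $W\ell_v<q(q+1)$, then $T'$ is strictly increasing, so $T'(\pi_v)>T'(1/\ell_v)\geq0$ by \eqref{eq:split}. Otherwise $T'(\pi_v)>0$ because $WT'(\pi_v)$ is the right-hand side of \eqref{eq:linear} minus the left-hand side.
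\end{proof}

\begin{theorem}\label{thm:few}
Theorem \ref{thm:main} holds for $n\leq10m$.
\end{theorem}
\begin{proof}
Since $n\geq4m$, we can choose $4\leq q\leq9$ in Lemma \ref{lem:linear}. Then $W<q$ and $W\leq4$. So the right-hand side of \eqref{eq:linear} is positive, and $W\pi_v\leq1$ by Lemma \ref{lem:local}(a).
\end{proof}

\begin{remark}
This proof applies to every flag weak pseudomanifold whose $2$-dimensional links have Euler characteristic $2$. The hypothesis on the links cannot be dropped. The complex of non-attacking rook placements on a $4\times5$ board is a flag weak $3$-pseudomanifold with $20$ vertices and $120=f_1(J_2(20))$ edges, but it is not a join.
\end{remark}

\section{Counting edges in dimension at most 11}
In this section $\Delta$ is a flag $(2m-1)$-dimensional Eulerian complex on $n>10m$ vertices, and
\[D=\frac nm>10,\qquad q=\lfloor D\rfloor,\qquad Q=q+\frac12.\]
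In $J_m(n)$ each $Q\pi_v$ is close to $1$. The next lemma shows that a much weaker estimate implies the edge bound.

\begin{lemma}\label{lem:hinge}
Assume that every vertex with $\ell_v>q$ satisfies
\begin{equation}\label{eq:hinge}
Q\pi_v\leq\max\Big\{\frac32,\ 5.3\Big(\frac{6-\ell_v/Q}{5}\Big)^5\Big\}.
\end{equation}
Then $f_1(\Delta)\leq f_1(J_m(n))$, with equality only if $\Delta\in GJ_m(n)$.
\end{lemma}
\begin{proof}
Let $\varphi(t)=\max\{2t/3,\ t-29/30\}$. This function is increasing and convex, with a break at $t=2.9$. We apply Proposition \ref{prop:criterion} with $\Phi(\pi)=\varphi(Q\pi)$. Fix $v$ and write $x=\ell_v/Q$, $z=Q\pi_v$ and $\kappa=q(q+1)/Q^2$. Then $440/441\leq\kappa<1$, $\eta_v=xz-1$, and
\[\frac{T_v}{\ell_v}=\frac{\kappa z-2}{x}+1+\varphi\Big(\frac{1+s_v}{x}\Big)-\varphi(z).\]

\emph{Case 1: $\eta_v\leq0$.} Since $s_v\geq-\eta_v$, we have $T_v/\ell_v\geq G(z)$, where
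\[G(z)=\frac{\kappa z-2}{x}+1+\varphi\Big(\frac2x-z\Big)-\varphi(z),\qquad 0\leq z\leq\frac1x.\]
As $G$ is piecewise linear, it suffices to check the endpoints and the breaks. We have $G(1/x)=(\ell_v-q)(\ell_v-q-1)/\ell_v^2\geq0$, and $G(0)>0$ since $\varphi(t)>t-1$. At a break with $z=2.9$, we have $\kappa z>2$ and $2/x-z\geq z$, so $G(z)>0$. At a break with $2/x-z=2.9$, we have $z\leq 2.9$ and
\[G(z)=\frac1{30}-\frac{5z}3+\frac{\kappa z(2.9+z)}2\geq\frac1{30}-0.24z+0.49z^2>0.\]

\emph{Case 2: $\eta_v>0$.} Now $z>1/x$ and $T_v/\ell_v\geq H(z)$, where
\[H(z)=\frac{\kappa z-2}{x}+1+\varphi\Big(\frac1x\Big)-\varphi(z),\qquad H(1/x)=G(1/x)\geq0.\]
If $\ell_v\leq q$, then $x<\kappa$. So $H$ is strictly increasing and $T_v>0$.

Let $\ell_v>q$. Then $x>1$, and $xH(z)$ is the minimum of
\[H_1=\kappa z+x-\frac43-\frac{2xz}3\qquad\text{and}\qquad H_2=\kappa z+\frac{59x}{30}-\frac43-xz.\]
If $x<3\kappa/2$, then $H_1$ is strictly increasing in $z$ and nonnegative at $z=1/x$, so $H_1>0$. If $x=3\kappa/2$, then $H_1=x-4/3>0$. Thus it remains to prove that
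\begin{equation}\label{eq:two}
z<\frac32+\frac{9\kappa/4-2}{x-3\kappa/2}\ \text{ if } x>\frac{3\kappa}2,\qquad\text{and}\qquad z<\frac{59}{30}+\frac{59\kappa/30-4/3}{x-\kappa}.
\end{equation}
The two numerators exceed $0.244$ and $0.628$ respectively, so \eqref{eq:two} holds if $z\leq3/2$.

Otherwise \eqref{eq:hinge} gives $x<6$ and $zE(x)\leq5.3$, where $E(x)=(5/(6-x))^5$. The tangents to the convex function $E$ at $1.75$ and $1.4$ give
\[E(x)\geq2.651(x-0.9),\qquad E(x)\geq1.649(x-0.48).\]
Here $x-0.9\geq(x-3\kappa/2)+0.596$ and $x-0.48\geq(x-\kappa)+0.517$. For positive numbers, $(a+b/y)(y+c)\geq(\sqrt{ac}+\sqrt b)^2$. So, after multiplication by $E(x)$, the two bounds on $z$ in \eqref{eq:two} are at least
\begin{align*}
2.651\big(\sqrt{1.5\cdot0.596}+\sqrt{0.244}\big)^2&>5.49,\\
1.649\big(\sqrt{1.966\cdot0.517}+\sqrt{0.628}\big)^2&>5.34,
\end{align*}
respectively. This proves \eqref{eq:two}.
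\end{proof}

To estimate $\pi_v=F_v/(2F)$, we bound $F$ from below and $F_v$ from above.

\begin{lemma}\label{lem:lower}
Assume that $f_1(\Delta)\geq f_1(J_m(n))$. Then for $m=3,4,5,6$, the number $F$ of facets is at least
\[0.79D^3,\qquad 0.39D^4,\qquad 0.56D^5,\qquad 0.9D(D-2)^5,\]
respectively.
\end{lemma}
\begin{proof}
The sum $\sum_v\ell_v$ is at most its value for $J_m(n)$, which is at most $mD^2+m/4$. So $\lambda_1=\frac1n\sum_v\ell_v-2\leq D-1.975$, and Lemma \ref{lem:MM} gives
\[r_k\geq(m-k)D+1.975k\qquad(1\leq k<m).\]
The formulas for $F$ below come from Lemma \ref{lem:DS}(a).

For $m=3$, we have $a_2\geq 3D^2$ and
\[F=a_3-2a_2+2a_1\geq a_2(r_2-6)/3\geq D^2(D-2.05)\geq0.79D^3.\]
For $m=4$, we have $a_3\geq 4D^3$ and
\[F=a_4-3a_3+5a_2-5a_1\geq a_3(r_3-12)/4\geq D^3(D-6.075)\geq0.39D^4.\]

For $m=5$, we have $F=a_5-4a_4+9a_3-14a_2+14a_1$. By Lemma \ref{lem:MM}, $r_3(r_4-20)\geq r_3(4r_3-n-60)/3$. The last expression is increasing in $r_3$ for $r_3\geq2D+5.925$, so it is at least $(2D+5.925)(D-12.1)$. Since $a_5-4a_4=a_3r_3(r_4-20)/20$ and $a_3\geq(D+1.3)a_2$, we obtain successively
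\begin{align*}
a_5-4a_4+9a_3&\geq a_3(D^2-9.2D+54)/10,\\
F&\geq a_2(D^3-7.9D^2+42D-70)/10.
\end{align*}
The quadratic is positive, the cubic is at least $0.56D^3$ for $D\geq10$, and $a_2\geq10D^2$. Hence $F\geq0.56D^5$.

For $m=6$, we have $F=a_6-5a_5+14a_4-28a_3+42a_2-42a_1$. In the same way,
\[r_4(r_5-30)\geq r_4(5r_4-n-120)/4\geq(2D+7.9)(D-20.125).\]
We also have $a_6-5a_5=a_4r_4(r_5-30)/30$, $a_4\geq\frac34(D+1.975)a_3$, $a_3\geq\frac43(D+0.98)a_2$ and $42a_1\leq2a_2$. These give successively
\begin{align*}
a_6-5a_5+14a_4&\geq a_4(D^2-16.175D+130.5)/15,\\
a_6-5a_5+14a_4-28a_3&\geq a_3(D^3-14.2D^2+98.5D-303)/20,\\
F&\geq a_2(D^4-13.22D^3+84.5D^2-207D+300)/15,
\end{align*}
where all three polynomials are positive for $D\geq10$. Finally $a_2\geq15D(D+0.39)$, so
\begin{align*}
F/D-0.9(D-2)^5&\geq D^2(0.1D^3-3.83D^2+43.3D-102.1)\\
&=D^2\big(0.1(D-17.5)^2(D-3.3)+1.125D-1.0375\big)>0.\qedhere
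\end{align*}
\end{proof}

\begin{lemma}\label{lem:upper}
Let $2\leq j\leq5$, and assume that Theorem \ref{thm:main} holds in all odd dimensions less than $2j$. Let $\Lambda$ be a flag $2j$-dimensional Eulerian complex with $N$ vertices and $2p$ facets.
\begin{enumerate}[(a)]
\item If $j=2$, then $p\leq(N-4)^2/2$.
\item If $j=3$, then $p\leq\max\{150,\ (N-4)^3/16\}$.
\item If $j=4$, then $p\leq\max\{7480,\ 5(N-4)^4/432\}$.
\item If $j=5$, then $p\leq2(N+3)^4/63$ for $N\leq59$, and $p\leq(N-8.5)^5/882$ for $N\geq60$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof $a_k$, $r_k$ and $\lambda_k$ refer to $\Lambda$, and the formulas for $p$ come from Lemma \ref{lem:DS}(b). Let $2\leq i\leq j$ and $k=2(j+1-i)$. The link of a face with $k-1$ vertices has dimension $2i-1$. If it has $c$ vertices, then by assumption it has at most $(1-\frac1i)\frac{c^2}2+c$ edges. Summing over these faces and using \eqref{eq:squares}, we get
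\[kr_k\leq\Big(1-\frac1i\Big)\big(N+(k-1)r_k\big)+2k.\]
Together with Lemma \ref{lem:MM}, this gives
\begin{equation}\label{eq:lambda}
\lambda_1\geq\dots\geq\lambda_k\geq\frac{N-2i}{i+k-1}.
\end{equation}

(a) Here $p=a_2-3(N-2)$ and $a_2\leq N(N-2)/2$, so $p\leq(N-2)(N-6)/2$.

(b) Take $i=3$ and $k=2$ in \eqref{eq:lambda}. Then $r_1\leq(3N+6)/4$ and $r_2\leq N/2+3$, so
\[p=a_3-4a_2+10(N-2)\leq(N-18)a_2/6+10(N-2).\]
For $N\leq17$ this is at most $150$. For $N\geq18$ it is at most $(N^3-16N^2+124N-320)/16\leq(N-4)^3/16$.

(c) Take $i=3$ and $k=4$. Then $r_1\leq5N/6+1$, $r_2\leq2N/3+2$ and $r_3\leq N/2+3$, so
\[p=a_4-5a_3+15a_2-35(N-2)\leq(N-34)a_3/8+15a_2.\]
For $N\leq34$ this is at most $15a_2\leq7480$. For $N\geq34$ it is at most $N(5N+6)(N^2-31N+438)/432$, and
\[5(N-4)^4-N(5N+6)(N^2-31N+438)=69N^3-1524N^2-3908N+1280>0.\]

(d) Take $(i,k)=(5,2)$ and $(i,k)=(4,4)$. We obtain
\[a_2\leq\frac{5N(N+2)}{12},\quad a_3\leq\frac{2(N+5)}9a_2,\quad a_4\leq\frac{N+6}7a_3,\quad a_5\leq\frac{3N+32}{35}a_4.\]
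As $p=a_5-6a_4+21a_3-56a_2+126(N-2)$, it follows that
\[p\leq\frac{3N-178}{35}a_4+21a_3-56a_2+126(N-2).\]
Let $N\leq59$, so that the coefficient of $a_4$ is negative. Links of triangles have at least $16$ vertices and links of vertices at least $20$. Thus $a_4\geq4a_3$ and $a_2\geq10N$, and
\[p\leq\frac{12N+23}{35}a_3\leq\frac2{63}N(N+2)^2(N+5)\leq\frac2{63}(N+3)^4.\]
Let $N\geq60$. We substitute the upper bounds for $a_4$, $a_3$ and $a_2$ in turn; at each step the coefficient is positive. The result is
\[2646\,p\leq3N^5-139N^4+2987N^3-34801N^2+250686N-666792.\]
Therefore
\[3(N-8.5)^5-2646\,p\geq N^2(11.5N^2-819.5N+16377)-172386N.\]
This is positive, since the quadratic factor exceeds $3600$ for $N\geq60$.
\end{proof}

The following theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}
Theorem \ref{thm:main} holds for $m\leq6$.
\end{theorem}
\begin{proof}
We use induction on $m$. The case $m=2$, including the cases of equality, is proved in \cite[Section 5]{Z1}. Let $3\leq m\leq6$ and $j=m-1$. By Theorem \ref{thm:few} we may assume that $n>10m$. We may also assume that $f_1(\Delta)\geq f_1(J_m(n))$, so that Lemma \ref{lem:lower} applies. For a vertex $v$, Lemma \ref{lem:upper} applies to $\lk v$, with $N=n+2-\ell_v$ and $p=F\pi_v$.

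\emph{Case 1: $m\leq5$, or $m=6$ and $q\geq15$.} We verify \eqref{eq:hinge}. Let $\ell_v>q$ and write $\ell_v=(1+\varepsilon)Q$, where $\varepsilon>0$.

We first dispose of the small links. Note that $Q\leq1.05D$, and $Q\leq\frac{31}{30}D$ if $q\geq15$. If $m=4$ and $p\leq150$, then $Q\pi_v<0.41$. If $m=5$ and $p\leq7480$, then $Q\pi_v<1.41$. If $m=6$ and $N\leq59$, then $p\leq2\cdot62^4/63$ and $F\geq0.9\cdot13^5D$, so $Q\pi_v<1.46$.

In all other cases $p\leq(N-c)^j/B$, where $(c,B)$ is $(4,2)$, $(4,16)$, $(4,432/5)$ or $(8.5,882)$ for $m=3,4,5,6$, respectively. Put $M=n+2-c-Q$. Since $n\leq mQ+2$, we have $M\leq jQ$, and so
\[0<N-c=M-\varepsilon Q\leq M(1-\varepsilon/j).\]
By the AM--GM inequality, $Q(M/j)^j\leq((n+2-c)/m)^m$. Also $(1-\varepsilon/j)^j\leq(1-\varepsilon/5)^5$. Hence
\[Q\pi_v\leq C\Big(1-\frac\varepsilon5\Big)^5,\qquad\text{where}\quad C=\frac{j^j}{BF}\Big(D-\frac{c-2}m\Big)^m.\]
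It remains to see that $C\leq5.3$. For $m=3,4,5$, Lemma \ref{lem:lower} bounds $C$ by
\[\frac2{0.79}<2.6,\qquad\frac{27}{16\cdot0.39}<4.4,\qquad\frac{5\cdot256}{432\cdot0.56}<5.3,\]
respectively. For $m=6$ it gives
\[C\leq\frac{3125}{882\cdot0.9}\cdot\frac{(D-13/12)^6}{D(D-2)^5}.\]
This bound is decreasing in $D$, because $\frac1D+\frac5{D-2}\geq\frac6{D-5/3}$. At $D=15$ it is less than $5.2$. So Lemma \ref{lem:hinge} applies.

\emph{Case 2: $m=6$ and $10\leq q\leq14$.} We use Lemma \ref{lem:linear}. Here $W=q-5$, and the right-hand side of \eqref{eq:linear} is $30$. Put $\ell_0=q(q+1)/W$ and $M=n+5-\ell_0$. Then $4D\leq M<71$.

Let $\ell_v\geq\ell_0$ and write $\ell_v=\ell_0+tM$. Then $N+3=M(1-t)$, so $0\leq t<1$ and $N\leq67$. In this range Lemma \ref{lem:upper}(d) gives $p\leq(N+3)^4/30$. Therefore
\[W\pi_v\leq K(1-t)^4,\qquad\text{where}\quad K=\frac{W(6D+5-\ell_0)^4}{27D(D-2)^5}.\]
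For fixed $q$, the number $K$ is decreasing in $D\geq q$, since $6D+5-\ell_0\geq4D$. At $D=q=10,\dots,14$ it is less than $1.94$, $1.98$, $1.94$, $1.87$, $1.78$, respectively. Thus $W\pi_v\leq2/(1+4t)$, and the left-hand side of \eqref{eq:linear} is at most
\[WMt\Big(\frac2{1+4t}-1\Big)\leq WM\frac{(\sqrt2-1)^2}4<9\cdot71\cdot0.043<30.\qedhere\]
\end{proof}

\section{The face numbers of flag 5-dimensional Eulerian complexes}
Zheng \cite[Section 3]{Z2} observed that her bound on the number of facets holds for all flag $5$-dimensional Eulerian complexes, while her bound on the number of edges uses normality. Theorem \ref{thm:main} removes this hypothesis. We include a version of her argument for the facets, since we also need its cases of equality.

\begin{theorem}\label{thm:five}
Let $\Delta$ be a flag $5$-dimensional Eulerian complex on $n$ vertices. Then $f_i(\Delta)\leq f_i(J_3(n))$ for $1\leq i\leq5$. Equality holds for some such $i$ if and only if $\Delta\in GJ_3(n)$.
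\end{theorem}
\begin{proof}
By Lemma \ref{lem:DS}(a),
\[f_2=f_5+2(f_1-n),\qquad f_3=3f_5+f_1-n,\qquad f_4=3f_5.\]
In view of Theorem \ref{thm:main}, it suffices to treat $f_5=F$.

Let $v$ be a vertex whose link has $N\geq10$ vertices. By Lemma \ref{lem:DS}(b), the face polynomial of the link is $(1+2t)P(t+t^2)$, where $P(s)=1+(N-2)s+ps^2$ and $p=F\pi_v$. Following Gal \cite{G}, we claim that $4p\leq(N-2)^2$. Otherwise $-1/2$ is the only real root of the face polynomial. For a flag complex, one of the roots of smallest modulus is real \cite{FS}. So all five roots $t_i$ have modulus at least $1/2$, and $N=-\sum_i1/t_i\leq10$. But then $N=10$ and $p=f_1(\lk v)-24\leq16$, a contradiction.

Let $\psi$ be the piecewise linear function with $\psi(x)=1/\lfloor x^2/4\rfloor$ at the integers $x\geq2$. It is strictly decreasing and convex. The claim says that $F\pi_v\psi(n-\ell_v)\leq1$. Recall that $\sum_v\pi_v=3$ and $\sum_v\pi_v\ell_v=n+\sum_vs_v$. By Jensen's inequality,
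\[n\geq F\sum_v\pi_v\psi(n-\ell_v)\geq3F\,\psi\Big(\frac{2n-\sum_vs_v}3\Big)\geq3F\,\psi\Big(\frac{2n}3\Big).\]
For $J_3(n)$ all three inequalities are equalities. Hence $F\leq f_5(J_3(n))$. If equality holds, then all $s_v$ vanish, and $\Delta\in GJ_3(n)$ by Lemma \ref{lem:join}.
\end{proof}

\section{Concluding Remarks}
Our results do not cover the edge bound when $m\geq7$ and $n>10m$. Lemmas \ref{lem:linear} and \ref{lem:hinge} hold in every odd dimension. The restriction $m\leq6$ comes only from the estimates of $F$ and $F_v$ in Lemmas \ref{lem:lower} and \ref{lem:upper}, whose loss grows with $m$. In particular, a counterexample to the edge case of Conjecture \ref{conj:Z} must contain a vertex $v$ with $\ell_v>q$ that violates \eqref{eq:hinge}.

For $m\geq4$ we do not address the higher face numbers. Theorems \ref{thm:main} and \ref{thm:five} suggest that the cases of equality in Conjecture \ref{conj:Z} are always as follows.

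\begin{conjecture}
Let $m\geq2$ and let $\Delta$ be a flag $(2m-1)$-dimensional Eulerian complex on $n$ vertices. If $f_i(\Delta)\geq f_i(J_m(n))$ for some $1\leq i\leq2m-1$, then $\Delta\in GJ_m(n)$.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{A} M. Adamaszek, \emph{An upper bound theorem for a class of flag weak pseudomanifolds}, arXiv:1303.5603.
\bibitem{AH} M. Adamaszek and J. Hladk\'y, \emph{Upper bound theorem for odd-dimensional flag triangulations of manifolds}, Mathematika \textbf{62} (2016), 909--928.
\bibitem{FS} D. C. Fisher and A. E. Solow, \emph{Dependence polynomials}, Discrete Math. \textbf{82} (1990), 251--258.
\bibitem{G} \'S. R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.
\bibitem{KN} N. Khadzhiivanov and V. Nikiforov, \emph{The Nordhaus--Stewart--Moon--Moser inequality}, Serdica \textbf{4} (1978), 344--350.
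\bibitem{K1} V. Klee, \emph{A combinatorial analogue of Poincar\'e's duality theorem}, Canad. J. Math. \textbf{16} (1964), 517--531.
\bibitem{K2} V. Klee, \emph{On the number of vertices of a convex polytope}, Canad. J. Math. \textbf{16} (1964), 701--720.
\bibitem{LaN} J.-P. Labb\'e and E. Nevo, \emph{Bounds for entries of $\gamma$-vectors of flag homology spheres}, arXiv:1612.01169.
\bibitem{LN} F. H. Lutz and E. Nevo, \emph{Stellar theory for flag complexes}, Math. Scand. \textbf{118} (2016), 70--82.
\bibitem{M} P. McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.
\bibitem{MM} J. W. Moon and L. Moser, \emph{On a problem of Tur\'an}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962), 283--286.
\bibitem{NP} E. Nevo and T. K. Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. \textbf{45} (2011), 503--521.
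\bibitem{St} R. P. Stanley, \emph{The upper bound conjecture and Cohen--Macaulay rings}, Studies in Appl. Math. \textbf{54} (1975), 135--142.
\bibitem{Z1} H. Zheng, \emph{The flag upper bound theorem for 3- and 5-manifolds}, arXiv:1512.06958.
\bibitem{Z2} H. Zheng, \emph{The upper bound theorem for flag homology 5-manifolds}, arXiv:1805.09179.
\bibitem{Z3} H. Zheng, \emph{Face enumeration on flag complexes and flag spheres}, arXiv:1809.06835.
\end{thebibliography}
\end{document}
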